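\documentclass[11pt,a4paper]{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{nosep}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}
 {\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\lrcorner$}}
 {\end{proof}}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Tvol}{Tvol}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}

\title{Tight pathwidth bounds for graphs coverable by chubby shortest paths}
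\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hatzel and Pilipczuk~[arXiv, 2025] studied graphs in which all vertices lie within distance $\rho$ of the union of $k$ shortest paths. They showed that these graphs are $(3,12\rho)$-quasi-isometric to graphs of pathwidth $k^{\Oh(k)}$ and have distance-$2\rho$ path-partition-decompositions of width $k^{\Oh(k)}$. We reduce the first bound to $\Oh(k\log k)$, which is optimal, and the second to $\Oh(k\log^4 k)$, which is optimal up to a polylogarithmic factor. The same proof shows that graphs whose vertices are covered by $k$ shortest paths have pathwidth $\Oh(k\log k)$. This improves the upper bound $\Oh(k^3)$ of Chen, Foucaud, Hung, Klasing, Lorieau, and Rossmanith~[arXiv, 2026] and matches their lower bound.
\end{abstract}

\section{Introduction}\label{sec:intro}

In \emph{coarse graph theory}, as set out by Georgakopoulos and Papasoglu~\cite{GP}, graphs are compared through \emph{quasi-isometries}: maps that distort distances by a bounded factor and a bounded additive term. Width parameters fit well into this setting. By results of Nguyen, Scott, and Seymour~\cite{NSS} and of Hickingbotham~\cite{Hick}, the graphs quasi-isometric to graphs of bounded treewidth or pathwidth are those that have a decomposition of the corresponding shape with every bag covered by a few small balls.

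One source of bounded pathwidth is a cover by few shortest paths, or \emph{geodesics}. Dumas, Foucaud, Perez, and Todinca~\cite{DFPT} obtained the bound $\Oh(k\cdot 3^k)$ for graphs whose vertices are covered by $k$ geodesics. When the edges are covered too, Baste, De Meyer, Giocanti, Objois, and Picavet~\cite{BDGOP} lowered it to $\Oh(k^4)$. The best bounds so far are due to Chen, Foucaud, Hung, Klasing, Lorieau, and Rossmanith~\cite{Chen}: pathwidth $\Oh(k^3)$ for vertex covers, pathwidth $\Oh(k^2\log k)$ for edge covers, and treewidth $\Oh(k^2)$ for both. They also proved a lower bound of $\Omega(k\log k)$ in all these cases.

The coarse version of the problem was introduced by Hatzel and Pilipczuk~\cite{HP}. In their terminology, a graph is \emph{$(k,\rho)$-geodesic-coverable} if it has $k$ geodesics whose union is within distance $\rho$ of every vertex. A \emph{distance-$2\rho$ path-partition-decomposition} of \emph{width} at most $w$ is an ordered partition of the vertex set in which distinct non-consecutive parts are more than $2\rho$ apart, and $w$ balls of radius $2\rho$ suffice to cover any single part.

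\begin{theorem}[\cite{HP}]\label{thm:HP}
For positive integers $k,\rho$, every $(k,\rho)$-geodesic-coverable graph is $(3,12\rho)$-quasi-isometric to a graph with pathwidth $k^{\Oh(k)}$ and all degrees below $26k$, and has a distance-$2\rho$ path-partition-decomposition of width $k^{\Oh(k)}$.
\end{theorem}

To our knowledge, neither of the two bounds $k^{\Oh(k)}$ has been improved since. Our main result makes both near-linear. Throughout the paper, constants hidden in asymptotic notation are absolute.

\begin{restatable}{theorem}{thmMain}\label{thm:main}
Let $k\geq 2$ and $\rho\geq 1$ be integers and let $G$ be a $(k,\rho)$-geodesic-coverable graph. Then $G$ is $(3,9\rho)$-quasi-isometric to a graph with pathwidth $\Oh(k\log k)$ and all degrees below $7k$. Moreover, $G$ has a distance-$2\rho$ path-partition-decomposition of width $\Oh(k\log^4 k)$.
\end{restatable}

The argument applies to exact covers as well.

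\begin{restatable}{theorem}{thmExact}\label{thm:exact}
If the vertices of a graph $G$ can be covered by $k\geq 2$ geodesics, then $G$ has pathwidth $\Oh(k\log k)$ and bandwidth $\Oh(k\log^4 k)$.
\end{restatable}

Together with the lower bound of~\cite{Chen}, this shows that the largest pathwidth and the largest treewidth of a graph coverable by $k$ geodesics are both $\Theta(k\log k)$, for vertex covers and for edge covers. For bandwidth, the best earlier bound we know of is $\Oh(k\cdot 3^k)$, which follows from the bound on distance layers in~\cite{DFPT}. The lower bound also carries over to the coarse setting, where it persists for arbitrarily weak quasi-isometries.

\begin{restatable}{theorem}{thmLower}\label{thm:lower}
There are infinitely many $k$ with the following property. For all positive integers $\rho,m,a$, there is a $(k,\rho)$-geodesic-coverable graph $G$ such that every graph to which $G$ is $(m,a)$-quasi-isometric has pathwidth $\Omega(k\log k)$, and every distance-$2\rho$ path-partition-decomposition of $G$ has width $\Omega(k\log k)$.
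\end{restatable}

Thus the pathwidth bound in Theorem~\ref{thm:main} is tight. For path-partition-decompositions a polylogarithmic gap remains, and we do not know whether width $\Oh(k\log k)$ is always achievable.

The proof of Theorem~\ref{thm:main} starts by sampling the geodesics at regular intervals, which replaces $G$ with a graph $\Gamma$ whose balls of radius $r$ have $\Oh(kr)$ vertices. Then there are three steps. First, we find a set $Z$ of $\Oh(k^6)$ vertices such that in each component of $\Gamma-Z$, a single distance function changes at almost unit speed along all the geodesics. Second, we show that in a graph whose balls grow this slowly, putting $Z$ back raises the pathwidth by only $\Oh(k\log|Z|)$. This gives the pathwidth bound. Third, we use $Z$ to cut $\Gamma$ into $k^{\Oh(1)}$ paths, and we place these paths on the real line with little overlap. This gives the path-partition-decomposition.

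The first two steps follow a plan that was used for exact edge covers. In that setting, Baste et al.~\cite{BDGOP} found a deletion set of polynomial size that leaves pathwidth $\Oh(k)$. Chen et al.~\cite{Chen} combined this set with the treewidth bound of Campbell et al.~\cite{Campbell} for graphs of linear growth, at a cost of the treewidth times $\log|Z|$. We depart from these works in two places. Our deletion set has to cope with geodesics that come close without meeting, so that an error is incurred at every change of geodesic. We compare two geodesics through the distances from their starting points, a viewpoint due to Bentert, Nichterlein, Renken, and Zschoche~\cite{BNRZ}, and show that outside $Z$ the errors never add up to more than $\Oh(k)$. Further, since the treewidth can be $\Omega(k\log k)$, multiplying it by $\log|Z|$ would lose a logarithm. We avoid this loss by region growing~\cite{LR,GVY} with costs that telescope across scales, in the manner of Fakcharoenphol, Rao, and Talwar~\cite{FRT} and Bartal~\cite{Bartal}. A greedy form of region growing was recently used by Anand~\cite{Anand} to approximate treedepth within a factor $\Oh(\log n)$. The third step adapts Feige's approach to bandwidth~\cite{Feige}. In the last two steps, the additional work lies in making the logarithms independent of the number of vertices.

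Finally, Hatzel and Pilipczuk~\cite{HP} compute the distance-$4\rho$ independence number and the distance-$2\rho$ domination number of an $n$-vertex graph in time $n^{\Oh(w)}$, given a distance-$2\rho$ path-partition-decomposition of width $w$. With the decomposition of Theorem~\ref{thm:main} as input, the exponent becomes $\Oh(k\log^4k)$. Unlike theirs, our construction uses the covering geodesics, and we do not analyse its running time.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Metric aspects.}
Graphs are finite, and $\log$ is the binary logarithm. For a real $r\geq 0$, the \emph{ball} $B_G(v,r)$ consists of the vertices $u$ with $\dist_G(u,v)\leq r$. A real function $f$ on a metric space $(X,\delta)$ is \emph{$L$-Lipschitz} if $|f(x)-f(y)|\leq L\delta(x,y)$ for all $x,y$. On a connected graph it suffices to check this for adjacent vertices. An $L$-Lipschitz function on a non-empty finite subset $Y\subseteq X$ has the $L$-Lipschitz extension $x\mapsto\min_{z\in Y}(f(z)+L\delta(x,z))$. The \emph{oscillation} of $f$ on a finite set $A$ is $\max_A f-\min_A f$, or $0$ if $A$ is empty.

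\paragraph{Decompositions.}
A \emph{path-decomposition} of $G$ is a sequence of vertex sets, called \emph{bags}, such that each edge lies in some bag and the bags containing any given vertex form a non-empty interval. As in~\cite{HP}, its width is the size of a largest bag, and $\pw(G)$ is the least possible width; this exceeds the usual value by one. Pathwidth is minor-monotone and equals the maximum over the components. We have $\pw(G)\leq\pw(G-X)+|X|$, and every subdivision of $G$ has pathwidth at most $\pw(G)+2$.

A \emph{layering} of $G$ is a sequence of disjoint, possibly empty sets covering $V(G)$ such that the ends of each edge lie in the same set or in consecutive sets. The \emph{bandwidth} of $G$ is the least $b$ for which $V(G)$ can be ordered with adjacent vertices at most $b$ positions apart. A layering with layers of size at most $w$ gives bandwidth less than $2w$.

\paragraph{Quasi-isometries.}
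We say that $G$ is \emph{$(m,a)$-quasi-isometric} to $H$ if there is a map $\varphi\colon V(G)\to V(H)$, called an \emph{$(m,a)$-quasi-isometry}, whose image is within distance $a$ of every vertex of $H$ and which satisfies
\[
 \dist_G(u,v)/m-a\leq \dist_H(\varphi(u),\varphi(v))\leq m\dist_G(u,v)+a
 \qquad\text{for all }u,v\in V(G).
\]

\paragraph{Embeddings.}
The following is needed only for the bounds on path-partition-decompositions and bandwidth. Let $S$ be a metric space with $s\geq 2$ points. Write $\Tvol(S)$ for the product of the edge lengths of a minimum spanning tree of $S$. For a map $\Phi$ from $S$ to a Euclidean space, let $\vol\Phi(S)$ be the $(s-1)$-dimensional volume of the convex hull of $\Phi(S)$, and let $\Vol(S)$ be its supremum over all $1$-Lipschitz maps $\Phi$. Feige~\cite{Feige} proved that $(s-1)!\Vol(S)\geq 2^{-(s-2)/2}\Tvol(S)$. Krauthgamer, Lee, Mendel, and Naor~\cite{KLMN} proved that every $N$-point metric space has a $1$-Lipschitz map $\Phi$ to a Euclidean space with $(\Vol(S)/\vol\Phi(S))^{1/(|S|-1)}=\Oh(\log N)$ for all subsets $S$ with at least two points. We use these results in combined form.

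\begin{theorem}[\cite{Feige,KLMN}]\label{thm:volume}
Let $N\geq 4$ and let $Y$ be a metric space with at most $N$ points. There are a number $1\leq\eta=\Oh(\log N)$ and a $1$-Lipschitz map $\Phi$ from $Y$ to the Euclidean space $\R^N$ such that every $S\subseteq Y$ with $s=|S|\geq 2$ satisfies
\[
 (s-1)!\vol\Phi(S)\geq \Tvol(S)/\eta^{s-1}.
\]
\end{theorem}

\section{Skeletons}\label{sec:skeletons}

We treat exact and coarse covers together, by means of the following notion.

\begin{definition}
A \emph{$k$-skeleton} is a finite set $V$ with a pseudometric $d$ and a partition into at most $k$ non-empty sets, called \emph{lines}. Each line is enumerated as $p_0,\dots,p_m$ so that $d(p_s,p_t)=|s-t|$. The \emph{contact graph} $\Gamma$ has vertex set $V$, and distinct $u,v$ are adjacent if $d(u,v)\leq 3$. We require $\Gamma$ to be connected.
\end{definition}

An \emph{interval} of a line is a set of consecutive vertices. Since $d\leq 3\dist_\Gamma$, a ball of radius $r$ in $\Gamma$ contains at most $6r+1$ vertices of each line. Hence
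\begin{equation}\label{eq:growth}
 |B_\Gamma(v,r)|\leq 7kr\qquad\text{for all }v\in V\text{ and }r\geq 1.
\end{equation}
In particular, all degrees in $\Gamma$ are below $7k$. The passage from graphs to skeletons is a variant of the standard net construction, which is also used in~\cite{HP}.

\begin{lemma}\label{lem:skeleton}
Let $G$ be a connected $(k,\rho)$-geodesic-coverable graph, where $\rho\geq1$ is an integer. There are a $k$-skeleton with contact graph $\Gamma$ and a map $\varphi\colon V(G)\to V(\Gamma)$ such that
\begin{enumerate}[label=(\alph*)]
\item the preimage of each vertex of $\Gamma$ lies in a ball of radius $2\rho$ in $G$;
\item vertices at distance at most $2\rho$ in $G$ have equal or adjacent images; and
\item $\varphi$ is a $(3,9\rho)$-quasi-isometry from $G$ to the graph $\widehat\Gamma$ obtained by subdividing each edge of $\Gamma$ into a path of length $6\rho$.
\end{enumerate}
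\end{lemma}
\begin{proof}
On each covering geodesic, select vertices spaced exactly $2\rho$ apart so that each end of the geodesic is within distance $\rho$ of a selected vertex. These sequences are the lines; a vertex selected on several geodesics gets a separate copy for each. Put $d\coloneqq\dist_G/(2\rho)$. Every $u\in V(G)$ is within distance $2\rho$ of a selected vertex, and we let $\varphi(u)$ be one. This gives (a), and (b) follows from the triangle inequality.

If $w\in V(\Gamma)$ is a copy of $u\in V(G)$, then $w$ is equal or adjacent to $\varphi(u)$. Together with (b), this shows that $\Gamma$ is connected. It also shows that every vertex of $\widehat\Gamma$ is within distance $3\rho+6\rho$ of the image of $\varphi$. Finally, adjacent vertices of $\Gamma$ are at distance at most $6\rho$ in $G$, so by (b),
\[
 \dist_G(u,v)-4\rho\leq\dist_{\widehat\Gamma}(\varphi(u),\varphi(v))
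 \leq 6\rho\left\lceil\frac{\dist_G(u,v)}{2\rho}\right\rceil\leq 3\dist_G(u,v)+6\rho.\qedhere
\]
\end{proof}

For the rest of the section, fix a $k$-skeleton and put $\gamma\coloneqq 9k$. The \emph{height function} of a line $P=(p_0,\dots,p_m)$ is $h_P(v)\coloneqq d(p_0,v)$. It is defined on all of $V$ and satisfies $h_P(p_t)=t$ and $|h_P(u)-h_P(v)|\leq d(u,v)$. For lines $P,Q$, possibly equal, we call $u\in P$ and $v\in Q$ \emph{aligned} if
\[
 |h_P(u)-h_P(v)|\leq\gamma\qquad\text{and}\qquad |h_Q(u)-h_Q(v)|\leq\gamma.
\]
A vertex is \emph{aligned with $P$} if it is aligned with some vertex of $P$. Equal or adjacent vertices are aligned, but aligned vertices may be far apart. Nevertheless, the aligned pairs of two lines are all compatible with one relative direction and, roughly, one offset.

\begin{lemma}\label{lem:sign}
There are signs $\sigma_{PQ}=\sigma_{QP}\in\{-1,1\}$, with $\sigma_{PP}=1$, such that for all lines $P,Q$, the function $h_P-\sigma_{PQ}h_Q$ has oscillation at most $8\gamma$ on the set of vertices that occur in aligned pairs $(u,v)\in P\times Q$.
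\end{lemma}
\begin{proof}
The assertion is symmetric in $P$ and $Q$, and trivial for $P=Q$. Let $P\neq Q$ and consider two aligned pairs $(u,v),(u',v')\in P\times Q$. Put $a\coloneqq h_P(u)-h_P(u')$ and $b\coloneqq h_Q(v)-h_Q(v')$. Then
\[
 |a|\leq |h_P(v)-h_P(v')|+2\gamma\leq d(v,v')+2\gamma=|b|+2\gamma,
\]
and symmetrically $|b|\leq|a|+2\gamma$. So, writing $s^{\pm}(u,v)\coloneqq h_P(u)\pm h_Q(v)$, any two aligned pairs differ by at most $2\gamma$ in $s^+$ or in $s^-$.

If $s^+$ has oscillation at most $4\gamma$ on the aligned pairs, set $\sigma_{PQ}\coloneqq-1$. Otherwise set $\sigma_{PQ}\coloneqq1$, and fix two aligned pairs that differ by more than $4\gamma$ in $s^+$. They differ by at most $2\gamma$ in $s^-$. Every aligned pair differs from one of these two by more than $2\gamma$ in $s^+$, and hence by at most $2\gamma$ in $s^-$. Thus $s^-$ has oscillation at most $6\gamma$.

In both cases $h_P(u)-\sigma_{PQ}h_Q(v)$ has oscillation at most $6\gamma$ on the aligned pairs $(u,v)$. The values of $h_P-\sigma_{PQ}h_Q$ at $u$ and at $v$ are within $\gamma$ of this number, and the lemma follows.
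\end{proof}

The next lemma is the structural heart of the paper. After deleting polynomially many vertices, one height function serves for all the lines that meet a given component.

\begin{lemma}\label{lem:flat}
There is a set $Z\subseteq V$ of size $\Oh(k^6)$, containing both ends of every line, with the following property. For every component $K$ of $\Gamma-Z$ there is a line $P$ such that for every line $Q$, one of the functions $h_P-h_Q$ and $h_P+h_Q$ has oscillation at most $1/2$ on $V(K)\cap Q$.
\end{lemma}
\begin{proof}
For lines $P,Q,R$, not necessarily distinct, define
\begin{align*}
 A_{PQR}&\coloneqq\{v\in R\mid d(u,v)\leq 3\text{ for some }u\in Q\text{ aligned with }P\},\\
 g_{PQR}&\coloneqq h_P-\sigma_{PQ}\sigma_{QR}h_R
   =(h_P-\sigma_{PQ}h_Q)+\sigma_{PQ}(h_Q-\sigma_{QR}h_R).
\end{align*}
Let $v\in A_{PQR}$, with witness $u$. The values of the first summand at $u$ and $v$ differ by at most $6$, and $(u,v)$ is an aligned pair in $Q\times R$. Applying Lemma~\ref{lem:sign} to both summands, we see that $g_{PQR}$ has oscillation at most $16\gamma+12$ on $A_{PQR}$.

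Each step along $R$ increases $h_R$ by exactly $1$ and changes $h_P$ by at most $1$. So $g_{PQR}$ is monotone along $R$. Consequently, the smallest interval of $R$ containing $A_{PQR}$ can be partitioned, according to the value of $\lfloor 2g_{PQR}\rfloor$, into $\Oh(k)$ intervals on each of which $g_{PQR}$ has oscillation at most $1/2$. Let $Z_0$ consist of the ends of all these intervals, over all triples $P,Q,R$. Then $|Z_0|=\Oh(k^4)$, and $Z_0$ contains the ends of every line $P$ because $A_{PPP}=P$.

Let $Z$ consist of all vertices $v$ for which there are a line $P$ and a vertex $z\in Z_0\cap P$ such that
\begin{equation}\label{eq:Z}
 v\text{ is aligned with }P\qquad\text{and}\qquad |h_P(v)-h_P(z)|\leq 3.
\end{equation}
Clearly $Z_0\subseteq Z$. Suppose $v\in Q$ satisfies~\eqref{eq:Z} and is aligned with $u\in P$. Then $d(u,z)=|h_P(u)-h_P(z)|\leq\gamma+3$, so $|h_Q(v)-h_Q(z)|\leq 2\gamma+3$. Thus each $z\in Z_0$ accounts for at most $4\gamma+7$ vertices on each line, and $|Z|=\Oh(k^6)$.

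A \emph{segment} is an interval of a line that runs from a vertex of $Z_0$ to the next one, both included. Every vertex $v\notin Z_0$ lies in a unique segment $S(v)$. If $v$ is on the line $R$, and $h_P-\alpha h_R$ has oscillation at most $1/2$ on $S(v)$ for some $\alpha\in\{-1,1\}$, we write $\sgn_P(v)\coloneqq\alpha$. At most one $\alpha$ qualifies, as otherwise $2h_R$ would have oscillation at most $1$ on $S(v)$.

\begin{claim}\label{cl:signs}
Let $u\in Q$ and $v\in R$ be vertices outside $Z_0$ with $d(u,v)\leq3$. If at least one of them is aligned with a line $P$, then $\sgn_P(u)$ and $\sgn_P(v)$ are defined and their product is $\sigma_{QR}$.
\end{claim}
\begin{claimproof}
By symmetry, assume that $u$ is aligned with $P$. Then $v\in A_{PQR}$, so $v$ lies in one of the intervals chosen for the triple $P,Q,R$. The ends of this interval are in $Z_0$, so it contains $S(v)$. Hence $\sgn_P(v)=\sigma_{PQ}\sigma_{QR}$. In the same way, $u\in A_{PQQ}$ gives $\sgn_P(u)=\sigma_{PQ}$.
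\end{claimproof}

The product in Claim~\ref{cl:signs} does not depend on $P$. This allows us to propagate alignment along paths of any length.

\begin{claim}\label{cl:propagate}
Let $x_0,\dots,x_n$ be a path in $\Gamma-Z$ and let $P$ be the line containing $x_0$. Then
\begin{enumerate}[label=(\roman*)]
\item $h_P(x_n)$ lies strictly between the values of $h_P$ at the ends of $S(x_0)$, so in particular $S(x_n)=S(x_0)$ if $x_n\in P$; and
\item $x_n$ is aligned with $P$.
\end{enumerate}
\end{claim}
\begin{claimproof}
We use induction on $n$, the case $n=0$ being clear. Let $n\geq1$ and let $R$ be the line containing $x_n$. The induction hypothesis, applied to proper subpaths and their reversals, shows that
\begin{itemize}
\item $x_0,\dots,x_{n-1}$ are aligned with $P$;
\item $x_1,\dots,x_n$ are aligned with $R$; and
\item any two of $x_0,\dots,x_{n-1}$ that lie on the same line lie in the same segment.
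\end{itemize}
Also by induction, $h_P(x_{n-1})$ lies between the values of $h_P$ at the ends of $S(x_0)$. As $x_{n-1}$ is aligned with $P$ and is not in $Z$, it differs from both of these values by more than $3$. Since $|h_P(x_n)-h_P(x_{n-1})|\leq3$, we obtain (i).

For each $i<n$, Claim~\ref{cl:signs} applies to the pair $x_i,x_{i+1}$ both with $P$ and with $R$. It gives
\[
 \sgn_P(x_i)\sgn_P(x_{i+1})=\sgn_R(x_i)\sgn_R(x_{i+1}).
\]
So $\tau\coloneqq\sgn_P(x_i)\sgn_R(x_i)$ is the same for all $i\in\{0,\dots,n\}$. Put $g\coloneqq h_P-\tau h_R$. If $Q$ is the line containing $x_i$, then
\[
 g=\bigl(h_P-\sgn_P(x_i)h_Q\bigr)-\tau\bigl(h_R-\sgn_R(x_i)h_Q\bigr),
\]
so $g$ has oscillation at most $1$ on $S(x_i)$.

There are at most $k+1$ distinct segments among $S(x_0),\dots,S(x_n)$. Any two of them are therefore linked by a sequence of at most $k+1$ of these segments in which consecutive ones are joined by an edge of the path. Along an edge, $g$ changes by at most $6$. Hence $g$ has oscillation at most $(k+1)+6k$ on $S(x_0)\cup\dots\cup S(x_n)$. By (i), some $x'\in S(x_0)$ satisfies $|h_P(x')-h_P(x_n)|\leq1$. Then
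\[
 |h_R(x')-h_R(x_n)|\leq 1+|g(x')-g(x_n)|\leq 7k+2\leq\gamma.
\]
Thus $x_n$ is aligned with $x'$, which proves (ii).
\end{claimproof}

Now let $K$ be a component of $\Gamma-Z$ and let $P$ be any line meeting $K$. By Claim~\ref{cl:propagate}(ii), every $v\in V(K)$ is aligned with $P$, so $\sgn_P(v)$ is defined by Claim~\ref{cl:signs} with $u=v$. By Claim~\ref{cl:propagate}(i), the vertices of $K$ on any one line lie in a single segment. These two facts give the required property.
\end{proof}

\section{Linear growth and pathwidth}\label{sec:pathwidth}

In this section we bound the cost of putting $Z$ back, using only the growth bound~\eqref{eq:growth}. We begin with one round of region growing. Regions that are rich in vertices of $Z$ are cut out first, so that few deletions are needed to separate them from the rest. All balls are taken in the whole graph $H$.

\begin{lemma}\label{lem:carve}
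Let $H$ be a graph, let $W,Z\subseteq V(H)$, and let $r,a$ be positive integers with $|W\cap Z|\leq a$. Suppose each ball of radius $r$ contains at most $m$ vertices of $W\cap Z$. Then for some $t\geq0$ there are pairwise disjoint sets $W_1,X_1,\dots,W_t,X_t\subseteq W$ covering $W\cap Z$, and integers $m_1,\dots,m_t\in[1,m]$, such that for every $i$,
\begin{enumerate}[label=(\alph*)]
\item every vertex of $W\setminus W_i$ with a neighbour in $W_i$ belongs to $X_1\cup\dots\cup X_i$;
\item $W_i$ lies in a ball of radius $2r$, and each ball of radius $r$ contains at most $m_i$ vertices of $W_i\cap Z$; and
\item $|X_1\cup\dots\cup X_i|\leq\frac{2|W|}{r}\ln(1+a/m_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $U_1\coloneqq W$. As long as $U_i$ meets $Z$, choose $v_i\in V(H)$ maximising $m_i\coloneqq|B_H(v_i,r)\cap U_i\cap Z|$, and put
\[
 w_j\coloneqq \frac{m_i|W|}{a}+|B_H(v_i,j)\cap U_i|\qquad\text{for }j=r,\dots,2r.
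\]
We have $w_{2r}/w_r\leq1+a/m_i$, so some $j\in\{r+1,\dots,2r\}$ satisfies
\[
 \frac{w_j-w_{j-1}}{w_j}\leq\ln\frac{w_j}{w_{j-1}}\leq\frac{\ln(1+a/m_i)}{r}.
\]
Let $W_i$, $X_i$, and $U_{i+1}$ consist of the vertices of $U_i$ at distance less than $j$, exactly $j$, and more than $j$ from $v_i$, respectively. There are no edges between $W_i$ and $U_{i+1}$, and this, taken over all $i$, gives (a). Property (b) follows from the choice of $v_i$. Finally,
\[
 |X_i|\leq\frac{\ln(1+a/m_i)}{r}\left(\frac{m_i|W|}{a}+|W_i|+|X_i|\right).
\]
The numbers $m_i$ are non-increasing. Their sum is at most $a$, because $|W_i\cap Z|\geq m_i$. Summing the last inequality over the first $i$ regions gives (c).
\end{proof}

When Lemma~\ref{lem:carve} is applied recursively, the logarithms in (c) telescope. To make the total independent of the diameter, we skip the scales at which most of $Z$ stays inside one ball.

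\begin{lemma}\label{lem:eliminate}
Let $H$ be a connected graph with $|B_H(v,r)|\leq cr$ for all $v\in V(H)$ and $r\geq1$. Then for every non-empty $Z\subseteq V(H)$,
\[
 \pw(H)\leq\pw(H-Z)+36c\log(2|Z|).
\]
\end{lemma}
\begin{proof}
Put $p\coloneqq\pw(H-Z)$ and call the vertices of $Z$ \emph{terminals}. For positive integers $a,b$, call a set $W\subseteq V(H)$ \emph{$(a,b)$-bounded} if it has at most $a$ terminals and, for some $R\in\{1,2,4,\dots\}$, it lies in a ball of radius $2R$ while each ball of radius $R$ contains at most $b$ of its terminals. The set $V(H)$ is $(|Z|,|Z|)$-bounded. So it suffices to prove, by induction on $ab$, that
\begin{equation}\label{eq:potential}
 \pw(H[W])\leq p+18c\log(2ab)\qquad\text{for every $(a,b)$-bounded set }W.
\end{equation}

Let $W$ be $(a,b)$-bounded, as witnessed by $R$. Let $s\in\{1,2,4,\dots\}$ be smallest such that $s=R$ or some ball of radius $s$ contains more than $a/2$ terminals of $W$. We split $W$ into sets $W_{\mathrm{in}}$, $X$, and $W_{\mathrm{out}}$. If $s=R$, take $W_{\mathrm{in}}\coloneqq W$ and leave the other two sets empty. Otherwise, let $B_H(o,s)$ contain more than $a/2$ terminals of $W$. Since $|B_H(o,2s)|\leq2cs$, there is $j\in\{s+1,\dots,2s\}$ such that at most $2c$ vertices are at distance exactly $j$ from $o$. Let $W_{\mathrm{in}}$, $X$, and $W_{\mathrm{out}}$ consist of the vertices of $W$ at distance less than $j$, exactly $j$, and more than $j$ from $o$.

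In both cases $|X|\leq2c$, $|W_{\mathrm{in}}|\leq2cs$, the set $W_{\mathrm{out}}$ has fewer than $a/2$ terminals, and no edge joins $W_{\mathrm{in}}$ to $W_{\mathrm{out}}$. It remains to show that $H[W_{\mathrm{in}}]$ and $H[W_{\mathrm{out}}]$ have pathwidth at most
\[
 \beta\coloneqq p+18c\log(2ab)-2c.
\]
Note that $\beta\geq p+16c$. In particular, a set without terminals needs no further argument.

If $W_{\mathrm{out}}$ has a terminal, then it is $(\lfloor a/2\rfloor,b)$-bounded, and induction gives $\pw(H[W_{\mathrm{out}}])\leq p+18c\log(ab)\leq\beta$.

If $s=1$, then $|W_{\mathrm{in}}|\leq2c\leq\beta$. So assume that $s\geq2$ and $W_{\mathrm{in}}$ has a terminal. By the minimality of $s$, we may apply Lemma~\ref{lem:carve} to $W_{\mathrm{in}}$ with $r=s/2$ and $m=a/2$. Write $X_{\leq i}\coloneqq X_1\cup\dots\cup X_i$. As $a/m_i\geq2$, we have
\[
 |X_{\leq i}|\leq8c\ln(1+a/m_i)\leq16c\log(a/m_i).
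\]
Each $W_i$ lies in a ball of radius $s\leq R$, so it has at most $b$ terminals. Thus it is $(b,m_i)$-bounded, as witnessed by $s/2$. Since $bm_i<ab$, induction bounds $\pw(H[W_i])$ by $p+18c\log(2bm_i)$. Moreover,
\begin{equation}\label{eq:telescope}
 |X_{\leq i}|+p+18c\log(2bm_i)\leq p+18c\log(2ab)-2c\log(a/m_i)\leq\beta.
\end{equation}
Let $W_{t+1}$ be the part of $W_{\mathrm{in}}$ outside all the sets $W_i$ and $X_i$. It has no terminals, so $\pw(H[W_{t+1}])\leq p$. Concatenate optimal path-decompositions of $H[W_1],\dots,H[W_{t+1}]$, adding $X_{\leq\min(i,t)}$ to each bag of the $i$th one. By Lemma~\ref{lem:carve}(a), the result is a path-decomposition of $H[W_{\mathrm{in}}]$. By~\eqref{eq:telescope}, its width is at most $\beta$. This proves~\eqref{eq:potential}.
\end{proof}

\begin{corollary}\label{cor:pw}
For $k\geq2$, the contact graph $\Gamma$ of a $k$-skeleton has pathwidth $\Oh(k\log k)$.
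\end{corollary}
\begin{proof}
Take $Z$ from Lemma~\ref{lem:flat}, and let $K$ be a component of $\Gamma-Z$ with its line $P$. As $h_P$ changes by at most $3$ along an edge, the sets $\{v\in V(K)\mid 3i\leq h_P(v)\leq3i+6\}$, for $i=0,1,\dots$, form a path-decomposition of $K$. Two vertices $u,v$ in the same bag and on the same line satisfy $d(u,v)\leq 6+1/2$, so each bag has at most $7k$ vertices. Hence $\pw(\Gamma-Z)\leq7k$. By~\eqref{eq:growth}, we may apply Lemma~\ref{lem:eliminate} with $c=7k$ and $|Z|=\Oh(k^6)$.
\end{proof}

\section{Layerings and coarse path-partitions}\label{sec:layerings}

We now construct a layering of the contact graph with small layers. In Feige's method~\cite{Feige}, each distance scale contributes to the final bound, and the number of scales is not bounded in terms of $k$. Our first lemma gives a function that takes care of all but a few scales around each point. The records in its proof are essentially the bunches of Thorup and Zwick~\cite{TZ}.

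\begin{lemma}\label{lem:cones}
Let $N\geq4$ and let $(Y,\delta)$ be a non-empty metric space with at most $N$ points. There are a $2$-Lipschitz function $f_0\colon Y\to\R$ and, for each $y\in Y$, a set $J_y$ of $\Oh(\log N\log\log N)$ integers such that
\[
 f_0(x)\geq f_0(y)+\delta(x,y)/2\qquad\text{whenever }x\neq y\text{ and }\lfloor\log\delta(x,y)\rfloor\notin J_y.
\]
\end{lemma}
\begin{proof}
Put $q\coloneqq\lceil\log N\rceil+2$. Give each point an independent random \emph{rank}, equal to $i\in\{0,1,\dots\}$ with probability $2^{-i-1}$. With probability at least $7/8$, all ranks are at most $q$.

For each $y\in Y$, fix a list of the points in order of non-decreasing distance from $y$. A point other than $y$ is a \emph{tie} if its rank equals the largest earlier rank on the list, and a \emph{jump} if its rank is larger. The \emph{records} of $y$ are the ties, the jumps, and $y$ itself. Given the earlier ranks, a point is a tie and a jump with the same probability. So if there are $a$ ties and $b$ jumps, then $(3/2)^a(1/2)^b$ has expectation $1$. By Markov's inequality and a union bound, with probability at least $3/4$ this quantity is at most $4N$ for every $y$. Fix ranks for which both events hold. Then $b\leq q$ and $(3/2)^a\leq4N2^q$, so every point has $\Oh(q)$ records.

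Let $J_y$ consist of the values $\lfloor\log s\rfloor$, over all reals $s>0$ for which some record $z$ of $y$ satisfies $s/14\leq\delta(y,z)\leq3qs$. Then $|J_y|=\Oh(q\log q)$.

Let $m\leq q$ be the largest rank, let $Y_i$ be the set of points of rank at least $i$, and put $\lambda_i\coloneqq2-i/q$. Define $g_{m+1}\coloneqq0$ and
\[
 g_i(x)\coloneqq\min_{z\in Y_i}\bigl(g_{i+1}(z)+\lambda_i\delta(x,z)\bigr)\qquad\text{for }i=m,\dots,0.
\]
Each $g_i$ is $\lambda_i$-Lipschitz. Since $\lambda_{i+1}\leq\lambda_i$, it follows that $g_i\geq g_{i+1}$, with equality on $Y_i$. Put $f_0\coloneqq g_0$. As the sets $Y_i$ are nested, for every $i\leq m$ we have $f_0\geq g_i$ everywhere and $f_0=g_{i+1}$ on $Y_i$.

Now let $s\coloneqq\delta(x,y)>0$ and suppose $\lfloor\log s\rfloor\notin J_y$. Among the points within distance $3qs$ of $y$, let $o$ have the largest rank, say $i$. Each point of $Y_i$ within distance $3qs$ of $y$ is a record of $y$, and so it is in fact within distance $s/14$ of $y$. This applies in particular to $o$. For any $z\in Y_i$,
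\[
 g_{i+1}(z)+\lambda_i\delta(x,z)-g_{i+1}(o)\geq\lambda_i\delta(x,z)-(\lambda_i-1/q)\,\delta(o,z).
\]
Recall that $1\leq\lambda_i\leq2$. If $\delta(y,z)\leq s/14$, the right-hand side is at least $13s/14-4s/14=9s/14$. Otherwise $\delta(y,z)>3qs$, and it is at least
\[
 \delta(o,z)/q-2\delta(o,x)\geq3s-s/14-30s/14>9s/14.
\]
Therefore $f_0(x)\geq g_i(x)\geq f_0(o)+9s/14\geq f_0(y)+s/2$.
\end{proof}

Next we perturb $f_0$ by a random projection of a volume-respecting embedding. As in~\cite{Feige}, we control the overlap by counting sets of logarithmic size.

\begin{lemma}\label{lem:spread}
Let $N\geq4$ and let $(Y,\delta)$ be a non-empty metric space with at most $N$ points. Let $D\geq1$, and let $\ell_z>0$, for $z\in Y$, be numbers such that
\begin{equation}\label{eq:density}
 \sum_{z\colon\delta(y,z)\leq r}\min(\ell_z,r)\leq Dr\qquad\text{for all }y\in Y\text{ and }r>0.
\end{equation}
Then there is a $3$-Lipschitz function $f\colon Y\to\R$ such that every real number belongs to $\Oh(D\log^{7/2}N\log\log N)$ of the intervals $I_z\coloneqq[f(z),f(z)+\ell_z]$.
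\end{lemma}
\begin{proof}
Take $f_0$ and the sets $J_y$ from Lemma~\ref{lem:cones}, and $\Phi$ and $\eta$ from Theorem~\ref{thm:volume}. Let $\xi$ be a standard Gaussian vector in $\R^N$, and put
\[
 \theta\coloneqq12\sqrt{\ln N},\qquad f_1(z)\coloneqq\langle\xi,\Phi(z)\rangle/\theta,\qquad f\coloneqq f_0+f_1.
\]
Let $\mathcal E$ be the event that $f_1$ is $\frac14$-Lipschitz. A fixed pair of points violates this condition with probability at most $2N^{-9/2}$, so $\Pr[\mathcal E]\geq3/4$. Under $\mathcal E$, the function $f$ is $3$-Lipschitz.

Call a set $T\subseteq Y$ \emph{crowded} if $\mathcal E$ holds and the intervals $I_z$, for $z\in T$, have a common point. For distinct $u,x\in Y$, define a weight by the first case that applies:
\[
 w(u,x)\coloneqq
 \begin{cases}
 1&\text{if }\delta(u,x)\leq4\ell_u\text{ and }\ell_x\geq\ell_u,\\
 \min(1,4\ell_x/\delta(u,x))&\text{if }\lfloor\log\delta(u,x)\rfloor\in J_u,\\
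 0&\text{otherwise.}
 \end{cases}
\]
Fix $u$. By~\eqref{eq:density} with $r=4\ell_u$, at most $4D$ points $x$ fall under the first case. A point $x$ that falls under the second case with $\lfloor\log\delta(u,x)\rfloor=j$ has $w(u,x)\leq8\min(\ell_x,r)/r$, where $r=2^{j+1}$. By~\eqref{eq:density}, these weights sum to at most $8D$ for each $j$. Hence
\begin{equation}\label{eq:rows}
 \sum_{x\neq u}w(u,x)\leq\Delta\coloneqq4D+8D\max_{y\in Y}|J_y|=\Oh(D\log N\log\log N).
\end{equation}

\begin{claim}\label{cl:crowded}
For every non-empty $T\subseteq Y$ there is a rooted tree on $T$ such that
\[
 \Pr[T\text{ is crowded}]\leq(\theta\eta)^{|T|-1}\prod_{u\text{ is the parent of }x}w(u,x).
\]
\end{claim}
\begin{claimproof}
We may assume that the probability is positive. Then for all distinct $u,x\in T$,
\begin{equation}\label{eq:compatible}
 \delta(u,x)\leq4\ell_u\qquad\text{or}\qquad\lfloor\log\delta(u,x)\rfloor\in J_u.
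\end{equation}
Indeed, otherwise $\mathcal E$ implies $f(x)-f(u)\geq\delta(u,x)/4>\ell_u$, which makes $I_u$ and $I_x$ disjoint.

Scan $T$ in order of non-decreasing $\ell_x$, and keep $x$ if $\delta(u,x)>4\ell_x$ for every point $u$ kept earlier. Let $S$ be the set of kept points and let $y$ be the first of them. Distinct $u,x\in S$ satisfy $\delta(u,x)>4\max(\ell_u,\ell_x)$, so $w(u,x)=4\ell_x/\delta(u,x)$ by~\eqref{eq:compatible}. For each $x\in T\setminus S$ there is $u\in S$ with $\ell_u\leq\ell_x$ and $\delta(u,x)\leq4\ell_x$; then $w(u,x)=1$, again by~\eqref{eq:compatible}. Our tree is a minimum spanning tree of $S$ rooted at $y$, with each $x\in T\setminus S$ attached to such a point $u$.

Put $s\coloneqq|S|$. If $s=1$, the product of the weights is $1$ and we are done. Otherwise, the vector $(f(x)-f(y))_{x\in S\setminus\{y\}}$ is Gaussian, and its covariance matrix is $\theta^{-2}$ times the Gram matrix of the vectors $\Phi(x)-\Phi(y)$. This Gram matrix has determinant $((s-1)!\vol\Phi(S))^2$. By Theorem~\ref{thm:volume}, the density of the Gaussian vector is therefore at most $(\theta\eta)^{s-1}/\Tvol(S)$ everywhere. If $T$ is crowded, then $|f(x)-f(y)|\leq\max(\ell_x,\ell_y)=\ell_x$ for every $x\in S$. Hence
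\[
 \Pr[T\text{ is crowded}]\leq\frac{(\theta\eta)^{s-1}}{\Tvol(S)}\prod_{x\in S\setminus\{y\}}2\ell_x.
\]
The product of the weights in our tree equals $\Tvol(S)^{-1}\prod_{x\in S\setminus\{y\}}4\ell_x$, so the claim follows.
\end{claimproof}

Let $p\coloneqq\lceil\log N\rceil$. Up to isomorphism, there are at most $4^p$ rooted trees on $p$ nodes. Fix one, and sum the product of the weights over all injective maps from its nodes to $Y$. Using~\eqref{eq:rows} from the leaves upwards, this sum is at most $N\Delta^{p-1}$. By Claim~\ref{cl:crowded}, the expected number of crowded sets of size $p$ is thus at most $N(4\theta\eta\Delta)^p\leq(8\theta\eta\Delta)^p$. By Markov's inequality, there is an outcome in which $\mathcal E$ holds and there are at most $(16\theta\eta\Delta)^p$ such sets. In this outcome, if a real number lies in $M\geq p$ of the intervals, then
\[
 (M/p)^p\leq\binom Mp\leq(16\theta\eta\Delta)^p.
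\]
So $M\leq16p\theta\eta\Delta=\Oh(D\log^{7/2}N\log\log N)$.
\end{proof}

To apply Lemma~\ref{lem:spread} with $N=k^{\Oh(1)}$, we use the set $Z$ a second time.

\begin{lemma}\label{lem:layering}
For $k\geq2$, the contact graph $\Gamma$ of a $k$-skeleton has a layering with layers of size $\Oh(k\log^4k)$.
\end{lemma}
\begin{proof}
Take $Z$ from Lemma~\ref{lem:flat}. For a component $K$ of $\Gamma-Z$, let $h_K$ be the height function of the line provided for $K$. Define
\[
 \psi(v)\coloneqq\min_{z\in Z}|h_K(v)-h_K(z)|\quad\text{for }v\in V(K),
 \qquad\psi(v)\coloneqq0\quad\text{for }v\in Z.
\]
Height functions change by at most $3$ along an edge. Hence so does $\psi$, both inside a component and on edges with an end in $Z$. That is, $\psi$ is $3$-Lipschitz on $\Gamma$.

\begin{claim}\label{cl:ramps}
The set $V(\Gamma)$ can be partitioned into $\Oh(k^{12})$ intervals of lines, called \emph{ramps}, with the following property. Each ramp has an end $z$, called its \emph{base}, such that $\psi(z)\leq1$ and every step along the ramp away from $z$ increases $\psi$ by an amount in $[1/2,1]$.
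\end{claim}
\begin{claimproof}
Each vertex of $Z$ is a ramp on its own. As $Z$ contains the ends of all lines, the other vertices form at most $|Z|$ maximal intervals, each with a vertex of $Z$ directly before and after it. Let $A$ be one of them and let $K$ be the component containing it. By Lemma~\ref{lem:flat}, $h_K$ is monotone along $A$, with steps of size in $[1/2,1]$.

Cut $\R$ at the points of $h_K(Z)$ and at the midpoints between consecutive ones, assigning each cutting point to one of its two sides. This gives at most $2|Z|$ real intervals. Each of them, say $I$, has an endpoint $a\in h_K(Z)$ such that the distance from any $t\in I$ to $h_K(Z)$ is $|t-a|$. The non-empty sets $\{v\in A\mid h_K(v)\in I\}$ are the ramps in $A$. Along such a ramp, $\psi=|h_K-a|$ is monotone with steps of size in $[1/2,1]$. We let the base $z$ be the vertex at which $\psi$ is smallest.

It remains to check that $\psi(z)\leq1$. By symmetry, assume that $a$ is the left endpoint of $I$. If $z$ is an end of $A$, then $d(z,z')=1$ for some $z'\in Z$, and we are done. Otherwise, one of the two vertices next to $z$ in $A$ has a smaller value of $h_K$. That vertex is not in the ramp, so its value is at most $a$, and $h_K(z)\leq a+1$. In total there are at most $|Z|+2|Z|^2=\Oh(k^{12})$ ramps.
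\end{claimproof}

Let $Y$ be the set of bases, with the metric $\delta\coloneqq\dist_\Gamma$. Let $n_z$ be the number of vertices of the ramp with base $z$, and put $\ell_z\coloneqq38n_z$. If $r\geq1$ and $\delta(y,z)\leq r$, then the first $\min(n_z,\lceil r\rceil)$ vertices of this ramp lie in $B_\Gamma(y,2r)$. Ramps are disjoint, so by~\eqref{eq:growth},
\[
 \sum_{z\colon\delta(y,z)\leq r}\min(\ell_z,r)\leq38\,|B_\Gamma(y,2r)|\leq532kr.
\]
For $r<1$ the sum has a single term, which is at most $r$. Hence Lemma~\ref{lem:spread} applies with $D=532k$ and $N=\Oh(k^{12})$. It gives a $3$-Lipschitz function $f$ on $Y$ such that every real number lies in $\Oh(k\log^4k)$ of the intervals $I_z$. Extend $f$ to a $3$-Lipschitz function on $\Gamma$, and put $F\coloneqq f+8\psi$.

The function $F$ is $27$-Lipschitz, so the sets $L_i\coloneqq\{v\mid27(i-1)\leq F(v)<27i\}$, for integers $i$, form a layering. Consider the ramp with base $z$. We have $f(z)\leq F(z)\leq f(z)+8$, and each step away from $z$ increases $F$ by an amount in $[1,11]$. So the ramp has at most $27$ vertices in each layer, and $F$ maps it into $[f(z),f(z)+11n_z]$. If the ramp meets $L_i$, then
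\[
 f(z)\leq27i\leq f(z)+11n_z+27\leq f(z)+\ell_z,
\]
that is, $27i\in I_z$. Therefore $L_i$ meets $\Oh(k\log^4k)$ ramps, and the lemma follows.
\end{proof}

All the ingredients of the two upper bounds are now in place.

\thmMain*
\begin{proof}
Each component of $G$ is $(k,\rho)$-geodesic-coverable. We can take the disjoint union of the graphs obtained for the components and concatenate their decompositions, so we may assume that $G$ is connected. Let $\Gamma$, $\widehat\Gamma$, and $\varphi$ be given by Lemma~\ref{lem:skeleton}. Then $G$ is $(3,9\rho)$-quasi-isometric to $\widehat\Gamma$. By Corollary~\ref{cor:pw}, we have $\pw(\widehat\Gamma)\leq\pw(\Gamma)+2=\Oh(k\log k)$. By~\eqref{eq:growth}, all degrees in $\widehat\Gamma$ are below $7k$.

Let $(L_i)$ be the layering of $\Gamma$ from Lemma~\ref{lem:layering}, and put $C_i\coloneqq\varphi^{-1}(L_i)$. By Lemma~\ref{lem:skeleton}(b), the non-empty sets $C_i$, in their natural order, form a distance-$2\rho$ path-partition-decomposition of $G$. By Lemma~\ref{lem:skeleton}(a), each $C_i$ is covered by $|L_i|=\Oh(k\log^4k)$ balls of radius $2\rho$.
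\end{proof}

\thmExact*
\begin{proof}
Again we may assume that $G$ is connected. Disjoint copies of the covering geodesics, with $d$ induced by $\dist_G$, form a $k$-skeleton. Choosing one copy of each vertex exhibits $G$ as a subgraph of the contact graph. The two bounds now follow from Corollary~\ref{cor:pw} and Lemma~\ref{lem:layering}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Using expanders of large girth, Chen et al.~\cite{Chen} proved that for infinitely many $k$ there is a connected cubic graph of pathwidth $\Omega(k\log k)$ whose edges are covered by at most $k$ geodesics. We transfer their result to the coarse setting by subdividing edges, with the usual argument for fat minors~\cite{GP}.

\thmLower*
\begin{proof}
Let $X$ be a cubic graph as above, and fix an integer $L>\max(2\rho,m(2m+3a))$. Obtain $G$ by subdividing each edge of $X$ into a path of length $3L$. The geodesics covering the edges of $X$ become geodesics covering all vertices of $G$, so $G$ is $(k,\rho)$-geodesic-coverable.

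For $x\in V(X)$ let $A_x\coloneqq B_G(x,L)$, and for $e\in E(X)$ let $A_e$ be the vertex set of the middle subpath of length $L$ of the path replacing $e$. All these sets are connected in $G$. The sets $A_x$ and $A_e$ intersect when $x$ is an end of $e$, and any other two of the sets are at distance at least $L$.

Let $\varphi$ be an $(m,a)$-quasi-isometry from $G$ to a graph $H$. For $A\subseteq V(G)$, let $A'$ consist of the vertices of $H$ within distance $m+a$ of $\varphi(A)$. If $A$ is connected, then so is $A'$. If $A$ and $B$ are at distance at least $L$, then $A'$ and $B'$ are disjoint, because $L/m-a>2(m+a)$. So the sets $A'_x$ are connected and pairwise disjoint, and so are the sets $A'_e$. Moreover, $A'_e$ meets $A'_x$ exactly when $x$ is an end of $e$. For each edge $e=xy$, take a shortest path from $A'_x$ to $A'_y$ inside $A'_e$. These paths and the sets $A'_x$ show that $X$ is a minor of $H$. Hence $\pw(H)\geq\pw(X)=\Omega(k\log k)$.

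Next, let $C_1,\dots,C_t$ be a distance-$2\rho$ path-partition-decomposition of $G$ of width $w$. For $x\in V(X)$, let $T_x$ be the union of the three paths replacing the edges at $x$. Each $T_x$ is connected, and $T_x$ meets $T_y$ whenever $xy\in E(X)$. So the sets $\{x\in V(X)\mid T_x\text{ meets }C_i\}$ form a path-decomposition of $X$. A ball of radius $2\rho$ in $G$ contains at most one vertex of $X$, and hence meets $T_x$ for at most four vertices $x$. Thus $4w\geq\pw(X)=\Omega(k\log k)$.
\end{proof}

\end{document}
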